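\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{maintheorem}[Theorem]{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\newcommand{\actp}{\mathbin{\triangleright_{+}}}
\newcommand{\actm}{\mathbin{\triangleright_{-}}}
\newcommand{\bk}{\mathbf k}

\title{Mystic Reflection Groups without Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Bazlov and Berenstein
[\textit{SIGMA} \textbf{10} (2014), 040]: for even $m$, the complex reflection group $G(m,p,n)$ has a unique
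mystically equivalent partner, and the two groups have isomorphic group rings over
$\mathbb Z[\frac{1+\mathbf i}2]$. The first theorem is read off from the action on monomials. The second follows by taking
the stabilizer of one vector in a Clifford algebra, an argument which also works over $\mathbb Z[\frac12]$ unless
$n\equiv2\pmod 4$.

\medskip\noindent
\textit{Key words:} complex reflection group; mystic reflection group; group ring; Clifford algebra

\noindent
\textit{Mathematics Subject Classification:} 20F55; 16S34; 16W22
\end{abstract}

\section{Introduction}

Fix a basis $x_1,\dots,x_n$ of a complex vector space $V$. By the theorem of Chevalley, Shephard and Todd, the complex
reflection groups are the finite linear groups whose invariants in $S(V)$ form a polynomial algebra. Kirkman,
Kuzmanovich and Zhang~\cite{KKZ} extended this theorem to skew polynomial algebras. Their work brought to light a new
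family of groups, found independently in~\cite{BB09}, which act on the algebra $S_{-1}(V)$ where the $x_j$ anticommute.
The family has one member $\mu(G)$ for each $G=G(m,p,n)$ with $m$ even, and $\mu(G)$ need not be isomorphic to~$G$.

\begin{problem}\label{prob}
Relate the action of $\mu(G)$ on $S_{-1}(V)$ to the action of $G$ on $S(V)$, and the group ring of $\mu(G)$ to that
of~$G$.
\end{problem}

Bazlov and Berenstein solved this problem in~\cite[Main Theorems 2.5 and 2.8]{BB14}. They build a family of cocycles
from products over the inversions of a permutation, transfer these to the group algebra of the torus, and obtain
automorphisms $J_c$ of the group algebra of all monomial matrices. Their two theorems come from $J_1$ and
$J_{\mathbf i}$, together with a version of Dedekind's lemma on the independence of homomorphisms. Later, Bazlov,
Berenstein, Jones-Healey and McGaw~\cite{BBJM} realized $\mathbb C\mu(G)$ as a Drinfeld twist of $\mathbb CG$, using a
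presentation of $\mu(G)$ and a check of the braid relations. Bazlov and Jones-Healey~\cite{BJ} derived from this twist
an isomorphism $\mathbb C\mu(G)\cong\mathbb CG$ for even $\frac mp$; for odd $\frac mp$ they use the map of~\cite{BB14}.

The aim of this note is to prove both theorems directly, with no cocycles, no presentations and no independence lemma.
The guiding fact is that a monomial matrix multiplies the product $x_1\cdots x_n$ of anticommuting variables by its
determinant.

\section{Main results}\label{sect:main}

We begin with the notion of equivalence introduced in~\cite{BB14}. For a finite group $H$, put
$e_H=\sum_{h\in H}h\in\mathbb CH$.

\begin{Definition}
Faithful representations $\rho$, $\rho'$ of finite groups $H$, $H'$ on the same complex vector space are
\textit{mystically equivalent} if $\rho(e_H)=\rho'(e_{H'})$.
\end{Definition}

Let $n\ge1$, and let $\mathbb G_n\subset\mathrm{GL}(V)$ be the group of monomial matrices. Each $g\in\mathbb G_n$
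factors uniquely as $g=wt$, where $w\in\mathbb S_n$ is a permutation matrix and $t=\diag(\lambda_1,\dots,\lambda_n)$.
Thus $gx_j=\lambda_jx_{w(j)}$, and we say that $g$ \textit{lies over}~$w$.

The algebra $S_{-1}(V)$ is generated by $x_1,\dots,x_n$ subject to $x_ix_j=-x_jx_i$ for $i\ne j$. We identify it with
$S(V)$ as a vector space, by means of the common basis $x^{\bk}=x_1^{k_1}\cdots x_n^{k_n}$,
$\bk\in\mathbb Z_{\ge0}^n$. Monomial matrices preserve the defining relations of both algebras. Hence $\mathbb G_n$
acts faithfully by automorphisms on $S(V)$ and on $S_{-1}(V)$. These are the actions $\actp$ and $\actm$
of~\cite{BB14}, and we write $\rho_\pm\colon\mathbb C\mathbb G_n\to\End_{\mathbb C}S(V)$ for their linear extensions.

From now on $m\ge2$ is even, $p$ divides $m$, and $l=\frac mp$. Let $\mathcal C$ and $\mathcal C'$ be the subgroups of
$\mathbb C^\times$ of orders $m$ and $l$. The two groups to be compared are
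\begin{align*}
G&=G(m,p,n)=\{wt:\ w\in\mathbb S_n,\ t\in\mathcal C^n,\ \det t\in\mathcal C'\},\\
W&=W_{\mathcal C,\mathcal C'}=\{wt:\ w\in\mathbb S_n,\ t\in\mathcal C^n,\ \det(wt)\in\mathcal C'\}.
\end{align*}
The first theorem is \cite[Main Theorem 2.5]{BB14}. It characterizes $W$, which is therefore denoted by $\mu(G)$.

\begin{maintheorem}\label{thm:main}
There is exactly one finite subgroup of $\mathbb G_n$ whose action $\actm$ is mystically equivalent to the action
$\actp$ of $G$. This subgroup is $W$.
\end{maintheorem}

The second theorem is \cite[Main Theorem 2.8]{BB14}, with more coefficient rings allowed.

\begin{maintheorem}\label{thm:main2}
Let $R$ be a commutative ring in which $2$ is invertible and which contains an element $c$ with
$c^n=(-1)^{n(n-1)/2}$. Then $RG\cong RW$ as $R$-algebras. In particular, this holds for
$R=\mathbb Z[\frac{1+\mathbf i}2]$ and for $R=\mathbb C$.
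\end{maintheorem}

For the last sentence, note that a ring containing $a=\frac{1+\mathbf i}2$ contains $\frac12=a(1-a)$ and
$\mathbf i=2a-1$, so we may take $c=\mathbf i^{\,n-1}$.

The extra generality lets us decide when $\mathbf i$ is needed. The next result is proved in the Appendix and is not
used elsewhere.

\begin{Theorem}\label{thm:rings}
The following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $\mathbb Z[\frac12]G\cong\mathbb Z[\frac12]W$;
\item[$(b)$] $\mathbb RG\cong\mathbb RW$ as $\mathbb R$-algebras;
\item[$(c)$] $\frac mp$ is even or $n\not\equiv2\pmod4$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The first step below, summing over the diagonal subgroup, is also taken in~\cite{BB14}, and the basic invariants of $W$
were found in~\cite{KKZ}. Splitting an extension by the stabilizer of a vector is a form of the Frattini argument,
familiar from the Clifford theory of group-graded rings (see~\cite{Dade}). The module to which we apply it is a version
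of the classical space of self-dual forms. A Clifford algebra also appears in~\cite{BBJM}, where it encodes the twist.
The contribution of this note is the way these ideas are combined. We do not reconstruct the automorphisms $J_c$, nor
the classification of thick subgroups in~\cite{BB14}.
\end{Remark}

\section{Proofs of results from Section~\ref{sect:main}}

The groups $G$ and $W$ have the same diagonal subgroup $T=\{t\in\mathcal C^n:\det t\in\mathcal C'\}$. Let $t_j$ be the
diagonal matrix with $-1$ in position $j$ and $1$ elsewhere. Put $\tilde w=w$ if $w$ is even and $\tilde w=wt_1$ if $w$
is odd, so that $\det\tilde w=1$. Since $-1\in\mathcal C$, we have $t_1t_j\in T$, $\tilde w\in W$ and
\begin{equation}\label{eq:cosets}
G=\bigsqcup_{w\in\mathbb S_n}wT,\qquad W=\bigsqcup_{w\in\mathbb S_n}\tilde wT.
\end{equation}
In particular, $|G|=|W|$. The two proofs that follow are independent of each other.

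\subsection*{Proof of Theorem~\ref{thm:main}}

Suppose that $k_1,\dots,k_n$ all have the same parity. When we sort the product
$x_{w(1)}^{k_1}\cdots x_{w(n)}^{k_n}$ in $S_{-1}(V)$, each interchange of two adjacent powers contributes the sign
$(-1)^{k_1}$. Hence, for such $\bk$,
\begin{equation}\label{eq:sign}
w\actm x^{\bk}=(\det w)^{k_1}\,w\actp x^{\bk}.
\end{equation}

\textit{Existence.}
The two actions agree on $T$, and each monomial $x^{\bk}$ is an eigenvector of $T$. If $T$ does not fix $x^{\bk}$, then
$e_T$ annihilates it, and by~\eqref{eq:cosets} so do $\rho_+(e_G)$ and $\rho_-(e_W)$. If $T$ fixes $x^{\bk}$, then
$t_1t_j\in T$ shows that $k_j\equiv k_1\pmod2$ for all $j$. By~\eqref{eq:sign},
\[
\tilde w\actm x^{\bk}=(\det w)^{k_1}\,w\actm x^{\bk}=w\actp x^{\bk}.
\]
Summing over $w$ and multiplying by $|T|$ gives $\rho_-(e_W)x^{\bk}=\rho_+(e_G)x^{\bk}$. Thus
$\rho_-(e_W)=\rho_+(e_G)$.

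\textit{Uniqueness.}
Let $H\subset\mathbb G_n$ be a finite subgroup with $\rho_-(e_H)=\rho_+(e_G)$. Applying both sides to $1$ gives
$|H|=|G|=|W|$. If $f$ is fixed by $G$ under $\actp$, then $|G|f=\rho_-(e_H)f$, so $f$ is fixed by $H$ under $\actm$.
We use this for $\sum_jx_j^m$ and for $x_1^l\cdots x_n^l$. For $h=w\diag(\lambda_1,\dots,\lambda_n)\in H$ we have
\[
h\actm\sum_jx_j^m=\sum_j\lambda_j^mx_{w(j)}^m,
\qquad
h\actm x_1^l\cdots x_n^l=(\det h)^l\,x_1^l\cdots x_n^l,
\]
the second by~\eqref{eq:sign}. So all $\lambda_j$ lie in $\mathcal C$ and $\det h\in\mathcal C'$. That is,
$H\subseteq W$, and equality of orders gives $H=W$. \qed

\subsection*{Proof of Theorem~\ref{thm:main2}}

Let $N\subseteq W$ be the group of signed permutation matrices of determinant $1$, and let $D\subseteq T$ be its
diagonal subgroup. The elements of $N$ lying over $w$ form the coset $\tilde wD$.

\begin{Lemma}\label{lem:module}
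There exist an $RN$-module $M$ and a vector $v\in M$ such that $(dv)_{d\in D}$ is an $R$-basis of~$M$.
\end{Lemma}

\begin{proof}
Let $\Lambda$ be the Clifford algebra over $R$ with generators $x_1,\dots,x_n$ and relations $x_j^2=c$ and
$x_ix_j=-x_jx_i$ for $i\ne j$. The square-free ordered monomials form an $R$-basis of $\Lambda$. The group $N$ acts on
$\Lambda$ by automorphisms, and $\omega=x_1\cdots x_n$ satisfies
\[
g\omega=(\det g)\,\omega=\omega\quad(g\in N),\qquad \omega^2=(-1)^{n(n-1)/2}c^n=1.
\]
So $M=\Lambda(1+\omega)$ is an $RN$-module. Let $\Lambda'$ be the subalgebra generated by $x_1,\dots,x_{n-1}$. These
generators are invertible in $\Lambda'$, so $\Lambda=\Lambda'\oplus\Lambda'x_n=\Lambda'\oplus\Lambda'\omega$. Since
$\omega(1+\omega)=1+\omega$, the map $y\mapsto y(1+\omega)$ is a bijection from $\Lambda'$ onto $M$. Now take
\[
v=(1+x_1)\cdots(1+x_{n-1})(1+\omega).
\]
As $d$ runs over $D$, the vector $dv$ runs once over all the products
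$(1\pm x_1)\cdots(1\pm x_{n-1})(1+\omega)$. Because $2$ is invertible, $\{1+x_j,1-x_j\}$ is a basis of $R\oplus Rx_j$.
Hence the products $(1\pm x_1)\cdots(1\pm x_{n-1})$ form a basis of $\Lambda'$, and the lemma follows.
\end{proof}

Let $A_w\subseteq B_w\subseteq RW$ be the $R$-spans of $\tilde wD$ and $\tilde wT$, respectively. Then
$A_wA_{w'}\subseteq A_{ww'}$, $B_wB_{w'}\subseteq B_{ww'}$ and $B_1=RT$. Since $\tilde w$ acts invertibly on $M$, the
lemma shows that $a\mapsto av$ is a bijection from $A_w$ onto $M$. Therefore
\begin{center}
\textit{for each $w\in\mathbb S_n$ there is exactly one $\widehat w\in A_w$ with $\widehat w\,v=v$.}
\end{center}
Uniqueness forces $\widehat 1=1$ and $\widehat w\,\widehat{w'}=\widehat{ww'}$. Moreover,
$t\,\widehat w=\widehat w\,(w^{-1}tw)$ for $t\in T$, because this holds with any matrix lying over $w$ in place of
$\widehat w$. As $G$ is the semidirect product of $\mathbb S_n$ and $T$, we obtain a homomorphism of $R$-algebras
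\[
RG\to RW,\qquad wt\mapsto\widehat w\,t.
\]
Left multiplication by $\widehat w$ is a bijection from $RT=B_1$ onto $B_w$, with inverse given by left multiplication
by $\widehat{w^{-1}}$. So the homomorphism maps each summand of $RG=\bigoplus_w w\,RT$ bijectively onto the
corresponding summand of $RW=\bigoplus_wB_w$, and is an isomorphism. \qed

\section{Appendix}

Here we prove Theorem~\ref{thm:rings}. The obstruction is the classical Frobenius--Schur count of involutions, in the
following form.

\begin{Lemma}\label{lem:signature}
For a finite group $H$, the $\mathbb R$-algebra $\mathbb RH$ determines the number of $h\in H$ with $h^2=1$.
\end{Lemma}

\begin{proof}
Let $\beta(a,b)$ be the trace of left multiplication by $ab$ on $\mathbb RH$. For $g,h\in H$, the value $\beta(g,h)$ is
$|H|$ if $gh=1$ and $0$ otherwise. Each pair $\{h,h^{-1}\}$ with $h\ne h^{-1}$ thus spans a hyperbolic plane, and the
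number in question is the signature of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}]
Assume (c). If $l$ is even, then $-1\in\mathcal C'$ and $G=W$. If $n\not\equiv2\pmod4$, Theorem~\ref{thm:main2} applies
to $\mathbb Z[\frac12]$, with $c=1$ for $n\equiv0,1$ and $c=-1$ for $n\equiv3\pmod 4$. This gives (a), and (a) implies
(b) by extension of scalars.

Now suppose that (c) fails, so that $-1\notin\mathcal C'$ and $n\equiv2\pmod4$. We count the elements $g=wt$ with
$t=\diag(\lambda_1,\dots,\lambda_n)\in\mathcal C^n$ and $g^2=1$. The last condition means that $w^2=1$ and
$\lambda_j\lambda_{w(j)}=1$ for all $j$. It implies $\det t=\prod_{w(j)=j}\lambda_j=\pm1$. Hence $g\in G$ exactly when
$\det t=1$, and $g\in W$ exactly when $\det t=\det w$.

If $w$ fixes some $j$, then changing the sign of $\lambda_j$ shows that $G$ and $W$ each contain half of the solutions
lying over $w$. If $w$ has no fixed point, then $\det t=1$ and $\det w=(-1)^{n/2}=-1$, so all solutions over $w$ lie in
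$G$ and none lies in $W$. Solutions of the second kind exist because $n$ is even. So $G$ contains more solutions than
$W$, and (b) fails by Lemma~\ref{lem:signature}.
\end{proof}

A similar dependence on the ground field was observed in~\cite{BJ} for restricted Cherednik algebras of rank~$2$.

\end{document}
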